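\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}
\newcommand{\exP}{\mathrm{ex}_{\mathcal{P}}}

\begin{document}

\title{Planar Tur\'an Numbers of Long Cycles:\\ An Exact Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\exP(n,C_\ell)$ be the maximum size of a planar graph of order $n$ that
contains no cycle of length $\ell$. For long cycles, the difference
$3n-\exP(n,C_\ell)$ has been known only up to a constant factor. We determine
$\exP(n,C_\ell)$ exactly for every sufficiently large $\ell$ and every
$n\ge \ell^{2\log_23}$. The main step is to find, for every $p$, the largest
order of a triangulation with an edge whose ends are joined by no path longer
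than $p$. We also disprove a conjecture of Cranston, Lidick\'y, Liu, and
Shantanam about the extremal graphs.
\end{abstract}

\section{Introduction}
For a graph $H$, the \emph{planar Tur\'an number} $\exP(n,H)$ is the greatest
number of edges that an $H$-free planar graph on $n$ vertices can have.
Euler's formula gives $\exP(n,C_3)=2n-4$. Dowden~\cite{dowden}, who introduced
the parameter, proved bounds for $C_4$ and $C_5$ that are attained infinitely
often. Such bounds were later found for $C_6$ by Ghosh, Gy\H{o}ri, Martin,
Paulos, and Xiao~\cite{GGMPX}, and for $C_7$ by Shi, Walsh, and Yu~\cite{SWY7}
and by Gy\H{o}ri, Li, and Zhou~\cite{GLZ}. Already for $C_8$ the coefficient of
$n$ is unknown; see Bai, Liu, Nie, and Zhang~\cite{BLNZ}.

Ghosh et al.\ conjectured that
$\exP(n,C_\ell)\le\frac{3(\ell-1)}{\ell}n-\frac{6(\ell+1)}{\ell}$ when
$\ell\ge7$ and $n$ is large. Cranston, Lidick\'y, Liu, and
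Shantanam~\cite{CLLS} refuted this for all $\ell\ge11$. They also showed that
$\exP(n,C_\ell)\ge3n-O(n/\ell^{\alpha})$ for large $n$, where, throughout,
$\alpha:=\log_23$. Further constructions are due to Lan and Song~\cite{LS} and
to Gy\H{o}ri, Varga, and Zhu~\cite{GVZ}. An upper bound of the same form was
proved by Shi, Walsh, and Yu~\cite{SWY}. For $\ell\ge 7$ and large $n$, the
main theorems of \cite{GVZ} and \cite{SWY} give
\[
3n-6-\frac{6\cdot3^{\alpha}n}{\ell^{\alpha}}\le\exP(n,C_\ell)\le
3n-6-\frac{n}{4\ell^{\alpha}}.
\]
In this paper, we close the gap for all large $\ell$. Define $f$ by $f(2)=1$,
$f(3)=2$, and
\[
f(p)=f(\lceil p/2\rceil)+2f(\lfloor p/2\rfloor)\qquad\text{for }p\ge4.
\]
Its values for $p=2,\dots,16$ are $1,2,3,4,6,7,9,10,12,14,18,19,21,23,27$.

\begin{thm}\label{main-thm}
There is a constant $\ell_0$ such that the following holds. Let
$\ell\ge\ell_0$, let $p=\lfloor\frac{\ell-1}2\rfloor$, and let
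$p'=\lceil\frac{\ell-1}2\rceil$. If $n\ge3f(p)^2$, then
\[
\exP(n,C_\ell)=3n-6-\left\lceil\frac{n-2-f(p')}{f(p)}\right\rceil.
\]
\end{thm}

The function $f$ comes from a problem on triangulations. Moon and
Moser~\cite{MM} and Chen and Yu~\cite{CY} determined the order of magnitude of
the answer. We need its exact value.

\begin{thm}\label{path-thm}
For each $p\ge2$, the maximum order of a triangulation having an edge $xy$ such
that every $x$--$y$ path has length at most $p$ is $f(p)+2$.
\end{thm}

Section~\ref{lower-sec} contains the constructions. Following Gy\H{o}ri, Varga,
and Zhu~\cite{GVZ}, we glue many triangulations along one edge, but our gadgets
are larger than theirs. In Section~\ref{path-sec} we show that these gadgets are
optimal, which proves Theorem~\ref{path-thm}. In Section~\ref{upper-sec} we
finish the proof of Theorem~\ref{main-thm}. The idea is to cut a graph along its
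2-cuts and to charge each piece for the edges that it causes to be missing.
Apart from one piece, nothing supplies more vertices per missing edge than our
gadget does. Faces of great length need a separate argument.

Graphs are simple unless we say otherwise. We write $n(G)$ and $e(G)$ for the
order and size of $G$, and we let $d(G):=3n(G)-6-e(G)$. If $G$ is a 2-connected
plane graph, then $d(G)=\sum_F(|F|-3)$ and $2n(G)-4=\sum_F(|F|-2)$, where $|F|$
is the length of the face $F$. We count $K_3$ as a triangulation.

\section{The Lower Bound: Gadgets with Short Paths}\label{lower-sec}

We begin with some arithmetic. Write $a^+=\lceil a/2\rceil$ and
$a^-=\lfloor a/2\rfloor$. Let $N(0)=0$, $N(1)=1$, and $N(a)=N(a^+)+2N(a^-)$.
This increasing function counts the odd entries in the first $a$ rows of
Pascal's triangle, and its growth is well understood~\cite{harborth}; we prove
the few facts that we use. For real $w\ge0$, let $\phi(w)$ be the least integer
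$a\ge0$ with $N(a)\ge w$.

\begin{lem}\label{num-lem}
\begin{enumerate}
\item[(a)] If $a\ge b\ge0$, then $N(a)+2N(b)\le N(a+b)$. Hence
\begin{equation}\label{two}
\phi(u+v+w)\le\phi(u)+\phi(v)\qquad\text{whenever }0\le w\le\min\{u,v\}.
\end{equation}
\item[(b)] For $p\ge2$, the maximum of $N(u)+N(v)$ over integers $u,v\ge p/3$
with $u+v=p$ is $2f(p)$.
\item[(c)] We have $a^\alpha/3\le N(a)\le a^\alpha$ and $1\le f(p+1)-f(p)\le p$.
For $p\ge8$, we have $0.51p^\alpha\le2f(p)\le4(p/3)^\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We use induction on $a+b$, and we may assume $a>b\ge1$. If $a$ and $b$ are
not both odd, add the inequalities for $(a^+,b^+)$, $(a^-,b^-)$, and $(a^-,b^-)$.
If both are odd, add those for $(a^+,b^-)$, $(a^-,b^+)$, and $(a^-,b^-)$.

(b) We show by induction that $N(u)+N(v)\le2f(p)$ whenever $u+v=p$,
$u\le2v+1$, and $v\le2u+1$. This is clear for $p\le3$, so let $p\ge4$. Since
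$N(2k+1)+N(k)=N(2k)+N(k+1)$, we may assume $u\le2v$ and $v\le2u$. Now each pair
$(u^\pm,v^\pm)$ satisfies the two constraints. If $u$ and $v$ are not both odd,
induction gives $N(u)+N(v)\le2f(p^+)+4f(p^-)$. If both are odd, then
\[
N(u)+N(v)\le2\bigl(N(u^+)+N(v^-)\bigr)+\bigl(N(u^-)+N(v^+)\bigr)\le6f(p/2).
\]
In both cases the bound is $2f(p)$. It is attained when $u$ is a power of 2,
because
\[
2f(2^j+v)=3^j+N(v)\qquad\text{for }2^{j-1}\le v\le2^{j+1}.
\]
This identity is clear when $2^j+v\le3$, and otherwise it follows by induction
from the two recurrences.

(c) The bounds on $N$ follow from $N(2^i)=3^i$ and from the inequality
$s^\alpha+2t^\alpha\le(s+t)^\alpha$, valid for $s\ge t\ge0$. The differences
$g(p)=f(p+1)-f(p)$ satisfy $g(2)=g(3)=1$, $g(2q)=g(q)$, and $g(2q+1)=2g(q)$ for
$q\ge2$. So $1\le g(p)\le p$. The upper bound on $f$ follows from (b) and
convexity. Finally, write $j2^i\le p<(j+1)2^i$ with $8\le j\le15$. The values
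listed above satisfy $2f(j)\ge0.51(j+1)^\alpha$, and $f(p)\ge3^if(j)$.
\end{proof}

Now we build the gadgets. Let $S_1$ be a triangle. For $a\ge2$, form $S_a$ from
a plane $K_4$ by filling one inner face with $S_{a^+}$ and the other two with
$S_{a^-}$. Thus $S_a$ has $N(a)$ inner faces. (When $a$ is a power of 2, this is
the triangulation of Moon and Moser~\cite{MM}.) Given $p\ge2$, choose $u$ and
$v$ attaining the maximum in Lemma~\ref{num-lem}(b). Form $\Gamma_p$ from a
triangle $xyz$ by filling one side with $S_u$ and the other with $S_v$.

\begin{lem}\label{gadget-lem}
The triangulation $\Gamma_p$ has $f(p)+2$ vertices. Its $x$--$y$ paths have
length at most $p$, and its cycles have length at most $2p-1$.
\end{lem}
\begin{proof}
The order is correct, since there are $2f(p)$ faces. We claim that a path
joining two outer vertices of $S_a$ has length at most $\max\{2,3a/2\}$, and at
most $a$ if it avoids the third. This is clear for $a=1$. For $a\ge2$, the
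vertices of the $K_4$ cut the path into at most three segments, and into at most
two if it avoids the third outer vertex. Each segment lies in one of the three
fillings. By induction, two segments in different fillings have total length at
most $a^++a^-=a$. Two segments in the same filling form a path, so their total
length is at most $\max\{2,3a^+/2\}\le a$. The claim follows.

An $x$--$y$ path in $\Gamma_p$ either stays in one of $S_u$ and $S_v$, or passes
from one to the other at $z$. Since $u,v\le2p/3$, its length is at most $p$. It
is at most $p-1$ if the path avoids $z$. Given a cycle $Z$, join $\{x,y\}$ to $Z$
by two disjoint paths. The two arcs of $Z$ now yield two $x$--$y$ paths. Either
their total length is at least $|Z|+2$, or their union is $Z$ and one of them
avoids $z$. So $|Z|\le2p-1$.
\end{proof}

\begin{cor}\label{lower-cor}
The formula in Theorem~\ref{main-thm} is a lower bound on $\exP(n,C_\ell)$ for
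all $\ell\ge5$ and $n\ge f(p')+2$.
\end{cor}
\begin{proof}
Let $s=\lceil(n-2-f(p'))/f(p)\rceil$. The graph $\Gamma_p$ arises from $xyz$ by
repeatedly inserting vertices of degree 3. So it has subtriangulations
containing $xyz$ of every order from 3 to $f(p)+2$. Glue $s$ of these and one
copy of $\Gamma_{p'}$ along $xy$, choosing the orders so that the result has $n$
vertices. This graph is planar and has $3n-6-s$ edges. A cycle within one gadget
has length at most $2p'-1<\ell$. Every other cycle has length at most
$p+p'<\ell$.
\end{proof}

\section{The Gadgets Are Optimal}\label{path-sec}

To prove Theorem~\ref{path-thm}, we replace parts of a triangulation by weighted
faces. Inequality~\eqref{two} says that a path may miss the lightest of three
parts if it visits the other two. This use of weights is due to Chen and
Yu~\cite{CY}, who work with $w^{1/\alpha}$ in place of $\phi(w)$, and
Lemma~\ref{one-lem} is an exact form, for triangulations, of their bound. The
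two lemmas after it are needed because our paths may use every vertex.

\begin{defn}
Let the faces of a plane graph have nonnegative weights. We use the same symbol
for a face, or a set of faces, and for its total weight. A \emph{route} is a
path in which some edges each \emph{claim} one incident face, with no face
claimed twice. Its \emph{value} is the sum of $\phi(F)$ over the claimed faces
$F$. A \emph{pocket} is the set of faces inside a triangle; the vertices of the
triangle are its \emph{corners}. A route \emph{in} a pocket stays on or inside
the triangle and claims only faces of the pocket. To \emph{collapse} a pocket,
we delete the vertices inside it and give its total weight to the new face.
\end{defn}

If all weights are 0 or 1, then the value of a route is at most its length. Any
two pockets are nested or disjoint. If an edge $uv$ of a triangulation lies in
exactly two triangles, then contracting it (and merging parallel edges) gives a
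triangulation. Every route there lifts to a route claiming the corresponding
faces; we insert the edge $uv$ if necessary.

In the next two lemmas, $G$ is a weighted triangulation with outer triangle
$xyz$, its inner faces have total weight $W$, and routes claim only inner faces.

\begin{lem}\label{one-lem}
Some $x$--$y$ route avoids $z$ and has value at least $\phi(W)$.
\end{lem}
\begin{proof}
We use induction on $n(G)$. The case $K_3$ is trivial. In $K_4$, the path
through the inner vertex can claim the two heaviest inner faces, and
\eqref{two} applies. If $G$ has a separating triangle, collapse its pocket and
use induction. If an edge claims the new face, use induction again to replace
that edge by a route in the pocket that avoids the third corner.

Otherwise, let $Y=xzc$ be the inner face on $xz$. Let $P=zcc'$ and $Q=xcc''$ be
the other faces on $zc$ and $xc$. If $P\le\min\{Y,Q\}$, contract $zc$ and give
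weight $Y+P+Q$ to the image of $Q$. If not, contract $xc$ and give this weight
to the image of $P$. Take a route by induction. If it does not claim the
reweighted face, we simply lift it. If it does, then it does so with its first
edge, since it avoids $z$. In the first case, replace this edge by $xcc''$,
claiming $Y$ and $Q$. In the second, replace it by $xcc'$, claiming $P$ and the
heavier of $Y$ and $Q$. By \eqref{two}, the value does not decrease.
\end{proof}

Thus, after collapsing pockets, we can always expand a route with no loss of
value. We use this without further comment.

\begin{lem}\label{alt-lem}
Suppose $n(G)\ge4$, and let $Z=xyv$ be the inner face on $xy$. At least one of
the following holds.
\begin{enumerate}
\item[(i)] Some $v$--$z$ route avoids $x$ and $y$ and has value at least
$\phi(W)-\phi(Z)$.
\item[(ii)] Every two of $x,y,z$ are joined by a route that avoids the third,
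does not claim $Z$, and has value at least $\phi(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A=xva$ and $B=yvb$ be the other faces on $xv$ and $yv$. We prove the lemma
by induction, together with the statement that (ii) holds if $Z\le\min\{A,B\}$.
In $K_4$, if $Z\le\min\{A,B\}$, then the paths of length 2 through $v$ give (ii).
Otherwise the edge $vz$ gives (i).

Suppose $G$ has a separating triangle. If its pocket does not contain $Z$,
collapse it and use induction; the faces next to $Z$ only become heavier. If the
pocket contains $Z$, then the triangle is $xyc$ for some $c$, and the pocket also
contains $A$ and $B$. Apply induction to the pocket. If (ii) holds there, then
Lemma~\ref{one-lem}, applied to the collapsed graph, gives (ii) for $G$.
Otherwise (i) holds there, and we apply induction to the collapsed graph.
Outcome (ii) gives (ii) for $G$. Outcome (i) gives (i) for $G$, by joining the
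two routes at $c$.

So assume $n(G)\ge5$ and $G$ has no separating triangle. No vertex is then
adjacent to all of $x,y,z$. Form $G'$ by contracting $xv$ and giving weight
$Z+A+B$ to the face $xyb$. If $Z>\min\{A,B\}$, then by symmetry assume
$A\le\min\{Z,B\}$, and apply induction to $G'$. Outcome (ii) lifts to $G$. In
outcome (i), we add the edge $vb$, claiming $B$, and use \eqref{two}.

Now assume $Z\le\min\{A,B\}$. Lemma~\ref{one-lem} gives an $x$--$z$ route in
$G'$ avoiding $y$. If its first edge $xb$ claims $xyb$, replace that edge by
$xvb$, claiming $A$ and $B$; otherwise lift the route. The $y$--$z$ route is
symmetric. It remains to find the $x$--$y$ route.

Let $Y=xzc$ be the inner face on $xz$. If $c$ is not adjacent to $v$, make the
contraction from the proof of Lemma~\ref{one-lem}. It changes no face at $v$. So
induction gives (ii), and we lift the $x$--$y$ route as in that proof. Hence we
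may assume $c$ is adjacent to $v$, which forces $Y=xza$. Likewise we may assume
that $X=yzb$ is a face. The inner faces now form three groups: $\{Z,A,B\}$,
$\{X,Y\}$, and the set $R$ of faces inside the 4-cycle $avbz$. Say that a route
\emph{covers} a group $U$ if the faces it claims in $U$ contribute at least
$\phi(U)$. By \eqref{two}, it suffices that every two groups can be covered by
one route. Claiming $A$ and $B$ covers the first group, and claiming $X$ and $Y$
covers the second. The path $xavby$ can claim all four of these faces.

Suppose $ab$ is not an edge. Add it to $R$, creating a face $abv$ of weight 0.
Lemma~\ref{one-lem} gives an $a$--$b$ route that avoids $z$ and covers $R$. (If
this route is the new edge, use $avb$ instead.) Add $xa$ and $by$, claiming
either $A,B$ or $Y,X$.

Suppose instead that $ab$ is an edge, so $R$ consists of $C=abv$ and $E=abz$.
The path $xvaby$ can claim $A,C,E,B$. Any three of $X,Y,C,E$ can be claimed by
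one of $xaby$, $xvaby$, and $xabvy$. Move the lightest of $X,Y,C,E$ from its
group, $\{X,Y\}$ or $\{C,E\}$, into the other one. By \eqref{two}, the enlarged
group is covered by claiming its two original faces. So the routes just listed
cover every two of the new groups.
\end{proof}

Fix $p\ge2$ and a total weight $W>2f(p)$, which now includes the outer face.
Call a set $U$ of faces \emph{small} if $\phi(U)<p/3$, and \emph{dominant} if
its complement is small. Lemma~\ref{num-lem}(b) has two consequences.
\begin{enumerate}
\item[(F1)] If $U$ is neither small nor dominant, then $\phi(U)+\phi(W-U)>p$.
For otherwise $u=\phi(U)$ and $v=p-u$ are both at least $p/3$, and
$W\le N(u)+N(v)\le2f(p)$.
\item[(F2)] The faces cannot be partitioned into at most four small sets. This
holds because $4N(q)=N(q)+N(2q)\le2f(3q)\le 2f(p)$ when $1\le q<p/3$. In
particular, a small set is not dominant.
\end{enumerate}

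\begin{lem}\label{key-lem}
Let $G$ be a triangulation of total weight $W$ whose outer face $L=xyz$ is small.
If no face is dominant, then $G$ has an $x$--$z$ route of value greater than $p$
in which no edge other than $yz$ claims $L$.
\end{lem}
\begin{proof}
Let $G$ be a counterexample of minimum order. Clearly $n(G)\ge4$. Every pocket
with more than one face is dominant, since otherwise we could collapse it. Let
$x=v_0,v_1,\dots,v_r=y$ be the neighbors of $z$ in order, and let
$F_i=zv_iv_{i+1}$.

We define triangulations $G_1=G,G_2,\dots,G_J$. In $G_j$, the path
$v_0\cdots v_{j-1}$ has been contracted to $x$, and the inner face on $xz$ is
$T_j=xzv_j$, with $v_j\ne y$. Let $A_j$ and $B_j$ be the largest pockets of $G_j$
other than $T_j$ whose triangles contain $xv_j$ and $zv_j$, respectively. They
are disjoint. Let $R_j$ consist of all faces outside $T_j\cup A_j\cup B_j$,
including $L$. If $R_j$ is small, we stop and let $J=j$.

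Otherwise $T_j\cup A_j\cup B_j$ is not dominant. Since $B_j$ is also a pocket of
$G$, it is the single face $F_j$. Also $v_{j+1}\ne y$, as otherwise $R_j=L$.
Form $G_{j+1}$ by collapsing $A_j$, contracting $xv_j$, and giving weight
$T_j+A_j+B_j$ to $T_{j+1}$. We view $T_{j+1}$ also as a set of faces of $G$. It
consists of $F_j$ and all faces enclosed by a cycle made of a subpath of
$v_0\cdots v_j$ and one further vertex. Note that $T_J$ is not dominant.

\medskip\noindent\textbf{Claim 1.}
\emph{$G$ has an $x$--$v_J$ route of value at least $\phi(T_J)$ that claims only
faces in $T_J$, and whose inner vertices are all deleted or contracted in
forming $G_J$.}

\smallskip
This is clear if $J=1$, so let $J\ge2$. For $1\le j<J$, the vertex $v_j$ has no
neighbor $v_i$ with $i>j+1$, since $B_j=F_j$. Also $x$ has no neighbor $v_i$ with
$2\le i\le J$, since the pocket $xzv_i$ would be contained in $T_J$. By
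planarity and the description of $T_J$, there are indices
$0=h_0<\dots<h_m=J-1$ such that $T_J\setminus F_{J-1}$ is the disjoint union of
sets $Q_1,\dots,Q_m$, where $Q_i$ is the inside of a 4-cycle
$zv_{h_{i-1}}c_iv_{h_i}$. By the nonadjacencies just noted, $c_i$ is not
adjacent to $z$.

Let $t_i=Q_{i+1}+\dots+Q_m+F_{J-1}$. We will find in $Q_i$ a
$v_{h_{i-1}}$--$v_{h_i}$ route that avoids $z$ and $c_i$ and has value at least
$\phi(Q_i+t_i)-\phi(t_i)$. These routes, followed by the edge $v_{J-1}v_J$
claiming $F_{J-1}$, prove the claim, because the sum telescopes.

Fix $i$, and write $Q,c,t,h,k$ for $Q_i,c_i,t_i,h_{i-1},h_i$. Note that
$t\ge F_k$. Add to $Q$ an edge $zc$, creating an inner face $zcv_k$ of weight $t$.
Apply Lemma~\ref{alt-lem} with this face as $Z$. Outcome (i) is the route that
we want, so suppose it fails. Then (ii) holds. Hence every two of $z,c,v_h$ are
joined by a route in $Q$ that avoids the third and has value at least
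$\phi(Q+F_k)$. (If such a route is the new edge, use $zv_kc$ instead.) Moreover
\begin{equation}\label{fail}
Q-F_{k-1}\ge\min\{F_{k-1},F_k\},
\end{equation}
since otherwise the path $v_k\cdots v_h$, claiming $F_{k-1}$, satisfies (i).

Delete from $G$ everything inside $zv_hcv_k$, and contract $zv_k$. Give the new
face $V=zv_hc$ weight $Q+F_k$. It is not dominant, as $Q+F_k\le T_J$. By
minimality, the new triangulation has a route as in the lemma. We convert it to
one in $G$, which is a contradiction. If $V$ is not claimed, we lift the route.
If the last edge claims $V$, we replace that edge by a route from (ii).

Finally, suppose $v_hc$ claims $V$. If the last edge lifts to an edge at $z$,
then $v_k$ is unused, and we replace $v_hc$ by a route from (ii). If it lifts to
an edge at $v_k$, we append $v_kz$, claiming the heavier of $F_{k-1}$ and $F_k$.
We also replace $v_hc$ by a route that avoids $z$ and $v_k$ and has value at
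least $\phi(Q-F_{k-1})$. This comes from Lemma~\ref{one-lem}, applied to $Q$
with $zv_k$ contracted. By \eqref{two} and \eqref{fail}, no value is lost. This
proves Claim 1.

\medskip
From now on we work in $G_J$ and drop the subscript from $v_J,T_J,A_J,B_J,R_J$.
Let $a$ and $b$ be the third corners of $A$ and $B$. Call an $x$--$z$ route
\emph{valid} if only $xv$ may claim $T$ and only $yz$ may claim $L$. A valid
route yields a route in $G$ of at least the same value: we use Claim 1 if it
claims $T$, and otherwise we lift it. So no valid route has value greater than
$p$.

\medskip\noindent\textbf{Claim 2.}
\emph{For each $P\in\{A,B\}$, the corners of $P$ can be named $x',y',z'$ so that
\begin{enumerate}
\item[(1)] every $x'$--$y'$ route in $P$ that avoids $z'$ extends to a valid
route, with a gain in value of at least $\phi(W-P)$; and
\item[(2)] every $x'$--$z'$ route in $P$ extends to a valid route.
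\end{enumerate}}

First let $P=B$. If $R\ge\min\{T,A\}$, take $(x',y',z')=(v,b,z)$. For (1), go
from $x$ to $v$ with value at least $\phi(\max\{T,A\})$, either along $xv$ or
through $A$ avoiding $a$. Go from $b$ to $z$, avoiding $x$ and $v$, with value at
least $\phi(R)$. For this, collapse $A$ and $B$, contract $xv$, and apply
Lemma~\ref{one-lem} with the image of $B$ as the outer face. If
$R<\min\{T,A\}$, take $(x',y',z')=(z,b,v)$. For (1), use $xv$ to claim $T$, go
from $v$ to $a$ through $A$ avoiding $x$, with value at least $\phi(A)$, and
follow the neighbors of $v$ from $a$ to $b$. In both cases \eqref{two} gives the
gain, and for (2) we add the edge $xv$.

Now let $P=A$. Collapse $A$ and change its weight to that of $T$. Apply
Lemma~\ref{alt-lem} with $T$ as the outer face and $A$ as the face $Z$; the inner
faces have total weight $W-A$. In outcome (i), take $(x',y',z')=(v,a,x)$. For
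(1), add the edge $xv$, claiming $T$, and the $a$--$z$ route from (i). For (2),
add $vz$. In outcome (ii), take $(x',y',z')=(x,v,a)$. For (1), add the $v$--$z$
route from (ii). For (2), follow the neighbors of $v$ from $a$ to $z$, away from
$A$. Each added part that can claim $L$ avoids $x$, so all these routes are
valid. This proves Claim 2.

\medskip
Since $R$ is small, (F2) shows that one of $T,A,B$ is not. Suppose $T$ is not
small. Use $xv$ to claim $T$, and continue to $z$ by Lemma~\ref{one-lem}, with
$T$ as the outer face. This valid route has value at least $\phi(T)+\phi(W-T)$,
which exceeds $p$ by (F1). So some $P\in\{A,B\}$ is not small. If $P$ is not
dominant, then Lemma~\ref{one-lem}, (1), and (F1) give a contradiction.

Thus $P$ is dominant. View it as a triangulation whose outer face $x'y'z'$ has
the small weight $W-P$. It has no dominant face and has fewer vertices than $G$.
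So it has an $x'$--$z'$ route as in the lemma. If the last edge is $y'z'$ and
claims the outer face, delete that edge and apply (1). Otherwise apply (2).
Either way we get a valid route of value greater than $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{path-thm}]
The lower bound is Lemma~\ref{gadget-lem}. Now let $n(G)>f(p)+2$, and give each
face weight 1, so $W=2n(G)-4>2f(p)$. Draw $G$ with any given edge $xz$ on the
outer face $xyz$. If $p\ge4$, then every face is small, and Lemma~\ref{key-lem}
gives an $x$--$z$ path longer than $p$. If $p\le3$, then Lemma~\ref{one-lem} and
the edge $yz$ give one of length at least $\phi(W-1)+1>p$.
\end{proof}

\section{The Upper Bound: from Triangulations to Planar Graphs}\label{upper-sec}

A $C_\ell$-free graph may have cycles longer than $\ell$. So we first find
conditions under which a long cycle can be shortened to length exactly $\ell$.
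By a \emph{disc} we mean a 2-connected plane graph; it is \emph{triangulated} if
its inner faces are triangles. The faces on either side of a cycle in a disc are
the inner faces of another disc. The next lemma is standard; compare
\cite[Section 3]{SWY}.

\begin{lem}\label{grow-lem}
Let $Z$ be a cycle in a disc, and let $e\in E(Z)$. Starting with the face inside
$Z$ at $e$, we can add the faces inside $Z$ one at a time so that the boundary is
always a cycle through $e$. If all these faces are triangles, then these cycles
have every length from $3$ to $|Z|$.
\end{lem}
\begin{proof}
Work in the disc bounded by $Z$. Until we finish, some path outside the current
cycle joins two of its vertices. Choose one that adds the fewest faces. It adds
only one, since otherwise a path across the added region gives a better choice.
Adding a triangle changes the length by 1.
\end{proof}

\begin{defn}
Fix an integer $K\ge3$. A cycle $Z$ in a disc $D$ is \emph{adjustable} if $D$ is
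an edge-disjoint union $D_1\cup D_2$, and there is a triangulation $\Delta$ with
at least $K^2$ inner faces, such that the following hold. The set
$S=V(D_1)\cap V(D_2)$ consists of outer vertices of $\Delta$; every edge of
$\Delta$ with an end outside $S$ is in $D_1$; and $E(Z)\cap E(D_1)$ is a
nonempty subset of $E(\Delta)$.
\end{defn}

\begin{lem}\label{adjust-lem}
Let $\ell\ge2K+2$, and let $D$ be a $C_\ell$-free disc whose inner faces have
length at most $K$. Every adjustable cycle $Z$ in $D$ has length less than
$\ell$.
\end{lem}
\begin{proof}
Suppose $|Z|\ge\ell$. If $Z\subseteq\Delta$, then Lemma~\ref{grow-lem} gives a
$C_\ell$ in $D$. Otherwise, as $|S|\le3$, the edges of $Z$ in $D_1$ form a path
between two vertices of $S$. Lemma~\ref{grow-lem}, applied in $\Delta$, shortens
any such path to every smaller length that is at least 2, using no additional
outer vertex or outer edge. So we get a $C_\ell$ if $Z$ has at most $\ell-2$
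edges in $D_2$.

If it has more, apply Lemma~\ref{grow-lem} in $D$ with $e\in E(D_1)$. The number
of edges in $D_2$ starts below $K$ and changes by at most $K$ at each step. So
some cycle through $e$ has between $\ell-K-1$ and $\ell-2$ edges in $D_2$. These
form a path between two vertices of $S$. By Lemma~\ref{one-lem}, these two
vertices are joined in $\Delta$ by a path of length at least $\phi(K^2)\ge K+1$
that avoids the third outer vertex. Shortening it gives a $C_\ell$.
\end{proof}

To use this lemma, we must cut our graph into discs that contain no long faces.

\begin{lem}\label{cut-lem}
Let $G$ be a 2-connected plane graph with $h\ge1$ special faces. The other faces
can be partitioned into discs such that, in all but at most $8h$ of the discs,
every boundary edge lies on a special face.
\end{lem}
\begin{proof}
Let $H$ be a 2-connected loopless multigraph with $a$ prescribed cycles and $b$
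prescribed edges, and let $s=2a+b$. Assume that no proper 2-connected subgraph
contains them all. (A 2-cycle counts as 2-connected.) A \emph{thread} is a path
whose inner vertices have degree 2 and whose ends do not. It is \emph{free} if it
has no prescribed edge and no edge of a prescribed cycle. We show, by induction
on $s$, that there are at most $\max\{0,2s-6\}$ free threads.

Delete the edges and inner vertices of a free thread with ends $u_1$ and $u_2$.
By minimality, what remains has a cut-vertex $c$, which must separate $u_1$ from
$u_2$. Let $H_i$ be the side containing $u_i$, including $c$, together with a new
prescribed edge $u_ic$. Each $H_i$ is 2-connected and minimal in the sense above.
The parameters satisfy $s_1+s_2=s+2$. Since $u_i$ has degree at least 3, and any
two edges of $H_i$ lie on a cycle, minimality gives $s_i\ge3$. Hence $s_i<s$.
Apart from the deleted thread and at most one thread containing $c$, every free
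thread of $H$ is a free thread of $H_1$ or $H_2$. So there are at most
$(2s_1-6)+(2s_2-6)+2=2s-6$.

Now let $H$ be a minimal 2-connected subgraph of $G$ containing the boundaries of
the special faces. Its other faces are our discs. Each edge of $H$ that is on no
special face lies on one of at most $4h$ free threads, and each thread borders
two faces of $H$.
\end{proof}

We need special cases of theorems of Thomassen and of Chen and Yu. A
\emph{circuit graph} is a disc $G$ such that, for every 2-cut $S$, each component
of $G-S$ meets the outer cycle.

\begin{thm}[\cite{thomassen}]\label{tutte-thm}
Any two edges of the outer cycle $C$ of a disc $G$ lie on a cycle $Z$ such that
each component of $G-V(Z)$ has at most three neighbors on $Z$, and at most two if
it meets $C$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{CY}}]\label{CY-thm}
Let $xy$ be an outer edge of a circuit graph $G$, and let $w:V(G)\to[0,\infty)$.
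Some $x$--$y$ path $P$ satisfies
$\sum_{v\in V(P-y)}w(v)^{1/\alpha}\ge\bigl(\sum_{v\in V(G-y)}w(v)\bigr)^{1/\alpha}$.
\end{thm}

Below, some triangular faces will be \emph{marked}. These have weight 1, and all
other faces have weight 0.

\begin{cor}\label{CY-cor}
Let $xy$ be an edge of a 3-connected plane graph with $m$ marked faces. Some
$x$--$y$ route claims at least $m^{1/\alpha}$ marked faces. If $xyz$ is an
unmarked face, then the route can avoid $z$.
\end{cor}
\begin{proof}
Insert a vertex of degree 3 and weight 1 into each marked face, and give all
other vertices weight 0. For the second statement, also delete $z$. The result,
suitably drawn, is a circuit graph with outer edge $xy$. Apply
Theorem~\ref{CY-thm}, and bypass each new vertex along an edge of its face.
\end{proof}

The next two proofs use the following remark. If we choose some nodes of a tree,
then at least half of them have degree at most 2 in the smallest subtree that
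contains them. This holds because all leaves of the subtree are chosen, and they
outnumber its nodes of degree at least 3. All asymptotic notation refers to
$\ell\to\infty$.

\begin{lem}\label{core-lem}
A $C_\ell$-free triangulated disc with no vertex inside a triangle has
$O(\ell\log\ell)$ faces.
\end{lem}
\begin{proof}
By Lemma~\ref{grow-lem}, all cycles are shorter than $\ell$. So the chords of
the outer cycle cut the disc into fewer than $\ell$ pieces, which form a tree.
Let their orders be $n_1\ge n_2\ge\cdots$. No piece has a 2-cut or a vertex
inside a triangle. So Theorem~\ref{tutte-thm} gives a Hamiltonian cycle of each
piece through any two of its boundary edges. Consider the smallest subtree
containing the $j$ largest pieces. In each piece of degree at most 2, take a
Hamiltonian cycle through the chords leading to its neighbors. In each other
piece, take the boundary cycle. Deleting the shared chords leaves one cycle, of
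length at least $j(n_j-2)/2$. Thus $n_j-2\le2\ell/j$. The $j$th piece has at most
$2(n_j-2)$ inner faces, and we sum over $j$.
\end{proof}

From now on $\ell$ is large, $p$ and $p'$ are as in Theorem~\ref{main-thm}, and
$\nu:=2f(p)$. Lemma~\ref{num-lem}(c) gives $\nu\le\ell^\alpha\le5.9\nu$. A
triangulation attached at a cut-vertex costs three missing edges, whereas our
gadget costs one and has $\nu$ faces. The next lemma shows that the gadget wins
by a constant factor.

\begin{lem}\label{margin-lem}
There is an absolute constant $\epsilon>0$ such that the following holds for
large $\ell$. Let $H$ be a 3-connected plane graph with $m$ marked faces. If
every cycle with an edge on a marked face is shorter than $\ell$, then
$m\le(1-2\epsilon)(d(H)+3)\nu$.
\end{lem}
\begin{proof}
Corollary~\ref{CY-cor} gives $m\le\ell^\alpha\le5.9\nu$, which suffices if
$d(H)\ge3$. For $d(H)\le2$ we prove that $m\le(d(H)+3-\delta)\nu$, for an
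absolute constant $\delta>0$.

First let $H$ be a triangulation. We may assume $m>2\nu$. Take a minimal pocket
of weight at least $\ell^\alpha/81$. Collapse its maximal proper subpockets, and
let their weights be $w_1\ge w_2\ge\cdots$. The pocket becomes a triangulation
with no separating triangle, so it has a Hamiltonian cycle by Whitney's
theorem~\cite{whitney}. At least half of its $j$ heaviest inner faces lie on one
side of this cycle, and the faces on that side form a tree in the dual. The
smallest subtree containing them is bounded by a cycle that can claim at least
$j/4$ of them. By Lemma~\ref{one-lem}, we get $j\phi(w_j)/4<\ell$, so
$w_j\le(4\ell/j)^\alpha$. Choose an absolute constant $j_0$ with
$\sum_{j>j_0}(4/j)^\alpha\le1/162$. Now
\[
\ell^\alpha/(162j_0)\le w_1<\ell^\alpha/81.
\]
Let $q=\phi(w_1)\le\lceil\ell/8\rceil$, and let $r=\ell-1-q$. By
Lemma~\ref{one-lem}, two corners of the pocket of weight $w_1$ are joined in it
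by a route of value at least $q$ that avoids the third. So after we collapse
this one pocket in $H$, no path between these corners is longer than $r$.
Theorem~\ref{path-thm} gives $m\le N(q)+2f(r)$. Write $2f(r)=N(u)+N(v)$, with
$u+v=r$ and $u\ge v\ge r/3\ge q$. By Lemma~\ref{num-lem},
\[
2f(r)+2N(q)\le N(u)+N(v+q)\le2f(\ell-1)\le6f(p+1)\le3\nu+6p.
\]
Thus $m\le3\nu+6p-w_1\le(3-\delta)\nu$.

Now let $d(H)\in\{1,2\}$, and draw $H$ with an outer cycle of length at least 4.
This cycle has no chord. For each outer edge $e$, let $P_e$ be the largest pocket
whose triangle contains $e$; it is empty if there is no such triangle. These
pockets are disjoint, their third corners are not on the outer cycle, and each
nonempty one spans $K_3$ or a 3-connected graph. Applying
Corollary~\ref{CY-cor} in each, we get $\sum_eP_e^{1/\alpha}<\ell$. So some $P_e$
has weight at most $(\ell/4)^\alpha<\nu$. Delete the vertices inside it,
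contract $e$, and merge parallel edges. The result $H'$ is 2-connected, has
$d(H')<d(H)$, retains at least $m-\nu$ marked faces, and inherits the hypothesis
on cycles.

If $H'$ is 3-connected or a triangle, we finish by induction on $d(H)$.
Otherwise, counting edges on the two sides of a 2-cut shows that $d(H)=2$ and
that $H'$ consists of two triangulations sharing an edge. Each has at most
$(3-\delta)\nu$ marked faces. If both had more than $\nu$, then
Lemma~\ref{key-lem} would give a cycle claiming at least $2p+2\ge\ell$ marked
faces. So $m\le(5-\delta)\nu$.
\end{proof}

Fix such an $\epsilon<1$, and let $K=\lceil1500/\epsilon\rceil$. We aim to show
that every connected $C_\ell$-free planar graph $G$ satisfies
\begin{equation}\label{goal}
n(G)-2\le d(G)f(p)+f(p')\qquad\text{or}\qquad n(G)-1\le(d(G)+3)(f(p)-1).
\end{equation}
For a disc $D$, let $\omega(D)=\sum(|F|-2)$ and $d^\circ(D)=\sum(|F|-3)$, where
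both sums are over the inner faces.

\begin{lem}\label{disc-lem}
Let $D$ be a $C_\ell$-free disc whose inner faces have length at most $K$ and
whose outer cycle has length $\lambda$. If $\ell$ is large, then $D$ satisfies
\eqref{goal}, and
\[
\omega(D)\le\nu\bigl(d^\circ(D)+\min\{\lambda-\epsilon,9\}\bigr).
\]
\end{lem}
\begin{proof}
By a theorem of Tutte~\cite{tutte}, every 2-connected graph has a
tree-decomposition in which adjacent bags share exactly two vertices and each
torso is 3-connected or a cycle. Here a \emph{torso} is the subgraph induced by a
bag, with an edge joining each of its shared pairs. Take such a decomposition of
$D$, and root it. The \emph{parent edge} of a nonroot torso joins the pair that
it shares with its parent. An edge of a torso is \emph{bad} if it is the parent
edge or is not in $D$; otherwise it is \emph{good}. We \emph{lift} a path or
cycle of a torso to $D$ by replacing each bad edge with a path through the
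corresponding branch of the decomposition. In particular, torsos are planar.

The \emph{cost} $c_H$ of a torso $H$ is $d(H)$ plus its number of bad edges, plus
1 if $H$ is the root. So $c_H\ge d(H)+1$. Each edge of $D$ is good in exactly one
torso, and hence
\begin{equation}\label{sums}
\sum_H(n(H)-2)=n(D)-2\qquad\text{and}\qquad\sum_Hc_H=d(D)+1.
\end{equation}

\emph{We first bound a single torso.} Let $H$ be a 3-connected torso. Whenever
one side $\Delta$ of a triangle in $H$ consists of at least $K^2$ triangular
faces, all of whose edges are good, we mark these faces. If a cycle of $H$ uses
an edge of $\Delta$, then each of its lifts is adjustable: take $D_1$ to be
$\Delta$ together with the branches attached at its edges. So $H$ satisfies the
hypothesis of Lemma~\ref{margin-lem}, by Lemma~\ref{adjust-lem}.

Let $m_H$ be the number of marked faces. Call a face of $H$ special if it is not
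a triangle or has a bad edge; if there is no such face, pick one arbitrarily. The
special faces have total length $O(c_H)$. So Lemma~\ref{cut-lem} partitions the
others into $O(c_H)$ triangulated discs, each a subgraph of $D$. By
Lemma~\ref{core-lem}, each of these has $O(\ell\log\ell)$ maximal pockets. Each
such pocket has fewer than $K^2$ unmarked faces. Thus
\begin{equation}\label{marked}
2n(H)-4\le m_H+O(c_H\ell\log\ell)=m_H+o(\nu)c_H.
\end{equation}
Now Lemma~\ref{margin-lem} gives
\begin{equation}\label{any}
n(H)-2\le(1-\epsilon)(c_H+2)f(p).
\end{equation}
This also holds if $H$ is a cycle, since then $n(H)-2\le c_H$.

\emph{Next we compare two torsos.} For $r\in\{p-1,p,p+1\}$, call a torso $H$
\emph{$r$-heavy} if
\[
n(H)-2>f(r)+(c_H-1)(f(p)-1).
\]
Such a torso is 3-connected, and the ends of each of its edges are joined in it
by a path longer than $r$. Indeed, if $c_H=1$, then $H$ is a triangulation, and
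Theorem~\ref{path-thm} applies. If $c_H\ge2$, then \eqref{marked} and
Lemma~\ref{non-used}\iffalse\fi
\ref{num-lem}(c) give $m_H\ge(2-o(1))\nu>(p+2)^\alpha$. So
Corollary~\ref{CY-cor} gives such a path, with an edge on a marked face.

Suppose $H$ is $r$-heavy and another torso $H'$ is $r'$-heavy. By symmetry, $H$
is not an ancestor of $H'$. Take the paths above for the parent edge of $H$ and
for the edge of $H'$ that leads toward $H$. Lift them, and join their ends by two
disjoint paths, using Menger's theorem. We get a cycle of length at least
$r+r'+2$, and it is adjustable. If $c_H\ge2$, this is because it uses an edge on
a marked face of $H$. If $c_H=1$, then only the parent edge of $H$ is bad, so we
take $\Delta=H$ and let $S$ be the ends of that edge. By Lemma~\ref{adjust-lem},
\begin{equation}\label{pair}
r+r'+2\le\ell-1=p+p'.
\end{equation}

In particular, at most one torso is $p$-heavy, and all others have
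$n(H)-2\le c_Hf(p)$. If no torso is $p'$-heavy, then \eqref{sums} gives the first
inequality in \eqref{goal}. Suppose instead that $H_0$ is $p'$-heavy. By
\eqref{pair}, no other torso $H$ is $(p-1)$-heavy, so $n(H)-2\le c_H(f(p)-1)$. By
\eqref{any}, we have $n(H_0)-1\le(c_{H_0}+2)(f(p)-1)$. Now \eqref{sums} gives the
second inequality in \eqref{goal}.

\emph{Finally we bound $\omega(D)$.} Using \eqref{any} for the $p$-heavy torso,
if there is one, we get
\[
\omega(D)\le2n(D)-4\le\nu(d(D)+3-\epsilon)=\nu(d^\circ(D)+\lambda-\epsilon).
\]
For the other bound, form $D^+$ by joining a new vertex $z$ to the whole outer
cycle. Decompose $D^+$ as above; the costs now sum to $d^\circ(D)+1$. Since $D$
is 2-connected, $z$ is in no 2-cut. So $z$ lies in a unique torso $X$, which is
3-connected and contains the outer cycle of $D$. Take $X$ as the root. Deleting
$z$ leaves a tree-decomposition of $D$ with at least three vertices in each bag,
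so all lifts and joining paths can be taken in $D$. Hence our arguments apply to
the nonroot torsos: at most one is $p$-heavy, and it satisfies \eqref{any}.

Mark inner faces of $X-z$ as before, using only pockets of $X-z$. By
Corollary~\ref{CY-cor} and Lemma~\ref{adjust-lem}, at most
$\ell^\alpha\le6\nu$ faces are marked. Repeat the proof of \eqref{marked}, with
the outer face of $X-z$ also special. There are still $O(c_X)$ discs, since at
most one has its whole boundary on the outer face. Thus
$\omega(X-z)\le\nu(c_X+6)$, and
\[
\omega(D)=\omega(X-z)+\sum_{H\ne X}(2n(H)-4)\le\nu(d^\circ(D)+1+6+2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The lower bound is Corollary~\ref{lower-cor}. Let $G$ be a $C_\ell$-free plane
graph with $n$ vertices, and let $d=d(G)$. We may assume $G$ is connected, since
adding a cut-edge creates no cycle. We first prove \eqref{goal}, for all $n$.

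Suppose $G$ is 2-connected. Let $h$ faces have length greater than $K$, and let
$\Lambda\ge Kh$ be their total length. If $h=0$, use Lemma~\ref{disc-lem}.
Otherwise apply Lemma~\ref{cut-lem} with these faces special, and apply
Lemma~\ref{disc-lem} to each disc. The values $d^\circ(D)$ sum to $d-\Lambda+3h$.
Apart from at most $8h$ exceptions, the discs have total boundary length at most
$\Lambda$. Since $\min\{\lambda-\epsilon,9\}\le(1-\epsilon/10)\lambda$, we get
\begin{align*}
2n-4&\le\Lambda+\nu(d-\Lambda+3h)+\nu(1-\epsilon/10)\Lambda+72h\nu\\
&=\nu d+\Lambda+75h\nu-\epsilon\nu\Lambda/10\le\nu d.
\end{align*}
The last step uses $75h\le\epsilon\Lambda/20$ and $\nu\ge20/\epsilon$. So
\eqref{goal} holds.

In general, both $n(G)-1$ and $d(G)+3$ are sums over the blocks of $G$. The block
$K_2$ satisfies the second inequality in \eqref{goal}. If all blocks satisfy the
second, then so does $G$. The first can be written as
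$n(G)-1\le(d(G)+3)f(p)-\sigma$, where $\sigma=3f(p)-f(p')-1\ge0$. So if some block
satisfies the first, then so does $G$.

Now let $n\ge3f(p)^2$. The second inequality in \eqref{goal} forces $d>3f(p)$,
and then $(d+3)(f(p)-1)\le df(p)$. So the first inequality holds in either case.
That is, $3n-6-e(G)\ge(n-2-f(p'))/f(p)$, as required.
\end{proof}

\section{Consequences and an Open Problem}

Theorem~\ref{main-thm} settles the constant in the bounds of \cite{GVZ,SWY}. For
large $\ell$, we have $\exP(n,C_\ell)=3n-\gamma_\ell n/\ell^\alpha+O(1)$ as
$n\to\infty$, where $\gamma_\ell=\ell^\alpha/f(p)$. By Lemma~\ref{num-lem}(c),
$\gamma_\ell$ eventually lies between $8.5$ and $11.8$. But it has no limit: it
tends to $9$ along $p=2^j$ and to $3^{\alpha+1}/2\approx8.56$ along
$p=3\cdot2^j$.

Cranston et al.~\cite[Conjecture 2]{CLLS} conjectured that an extremal graph
arises by substituting a largest $C_\ell$-free triangulation $B$ for each vertex
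of a suitable planar graph of girth $\ell+1$. This is false for all large $\ell$.
By \cite[Lemma 4]{CLLS}, the ratio of edges to vertices in those graphs tends to
\[
\frac{(3n(B)-6)(\ell-1)}{(n(B)-1)(\ell-1)-2}=3-\frac{3-o(1)}{n(B)}.
\]
Lemmas~\ref{grow-lem} and~\ref{margin-lem} give $n(B)-2\le3(1-2\epsilon)f(p)$. So
this ratio is less than $3-1/f(p)$.

We have not estimated $\ell_0$, and our upper bound says nothing about short
cycles. The lower bound does apply to them. For instance,
Corollary~\ref{lower-cor} gives $\exP(n,C_9)\ge\frac83n-5$, so the conjecture of
Ghosh et al.\ also fails for $\ell=9$, though only in its constant term as far as
we can show. Some condition on $\ell$ is necessary in Theorem~\ref{main-thm}.
When $\ell=11$, the construction in \cite{CLLS} has ratio $135/49$, which exceeds
$3-1/f(5)=11/4$.

\begin{prob}
Find the least $\ell_0$ such that the formula in Theorem~\ref{main-thm} holds for
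all $\ell\ge\ell_0$ and all sufficiently large $n$.
\end{prob}

\end{document}
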